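\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}

\title{\bf Canonical covers and double covers of K3 and abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the surfaces whose canonical map has degree at least $2$ onto a canonical surface $\Sigma$, when the least genus of a pencil on $\Sigma$ is greater than $100$ and at most $p_g/25$. They are exactly the fibre products, possibly twisted by an involution, of two surfaces with $p_g=1$ over a K3 or abelian surface. We also prove that every canonical cover of degree $2$ satisfies $K^2\le 8\chi+9$. Finally, for every $p_g\ge 6$ we construct a simply connected canonical cover all of whose pencils have genus at least $(p_g-1)/2$.
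\end{abstract}

\section{Introduction}

We work over $\C$. For a singular surface, $p_g$, $q$ and $\chi$ denote the invariants of a desingularization. The starting point is the following dichotomy of A. Beauville.

\begin{Theorem}\cite[\rm Theorem 3.1]{Be}\label{beauville}
Let $X$ be a minimal surface of general type whose canonical image $\Sigma$ is a surface. Then either
\begin{enumerate}
\item $p_g(\Sigma)=0$, or
\item $p_g(\Sigma)=p_g(X)$, and the minimal model $Y$ of $\Sigma$ has birational canonical map.
\end{enumerate}
\end{Theorem}

We call $X$ a \emph{canonical cover} if the second case holds and the canonical map of $X$ has degree $d\ge 2$. A \emph{pencil of genus $g$} is a rational map to a curve whose general fibre is irreducible of geometric genus $g$.

Canonical covers with unbounded invariants have been obtained in two ways. The series of Beauville (see \cite[Section 4]{MP}) and the five series of C. Ciliberto, R. Pardini and F. Tovena \cite{CPT1,CPT2} come from generating pairs, and their canonical images have pencils of genus at most $4$. Nguyen Bin \cite{Bin} found three further families among the $\mathbb{Z}_2^3$-covers of $\mathbb{P}^1\times\mathbb{P}^1$, with $K^2=8p_g-24$ or $K^2=8p_g-18$. The classification results that we know of concern the first kind: M. Mendes Lopes and R. Pardini \cite{MP98} treated the case $K^2=6p_g-14$, $q\ge2$, and \cite{CPT1} restricts the possible generating pairs.

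Our main result describes the canonical covers that are not accounted for by a pencil of bounded genus. Double covers are understood birationally, as quadratic extensions of function fields. Consider two constructions.
\begin{enumerate}
\item[(I)] Let $S$ be a K3 or abelian surface, and let $X_1\ne X_2$ be double covers of $S$ with $p_g(X_1)=p_g(X_2)=1$. Take $X=X_1\times_S X_2$.
\item[(II)] Let $T$ be a K3 surface with a symplectic involution $\tau$, and put $S=T/\tau$. Let $X_1$ be a double cover of $T$ with $p_g(X_1)=1$, different from $X_2=\tau^*X_1$. Take for $X$ the quotient of $X_1\times_T X_2$ by the lift of $\tau$ which exchanges the factors.
\end{enumerate}
Suppose that $X_i$ is obtained by adjoining $\sqrt{t_i}$, with $t_2=\tau^*t_1$ in (II). In both cases there is a tower of double covers $X\to Y\to S$ given by
$$
\C(X)=\C(S)\big(\sqrt{t_1}+\sqrt{t_2}\big),\qquad \C(Y)=\C(S)\big(\sqrt{t_1t_2}\big).
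$$
We say that $X\to Y$ is \emph{of type} (I) or (II).

\begin{Theorem}\label{main}
Let $X$ be a canonical cover whose canonical image $\Sigma$ has a pencil of genus at most $p_g(X)/25$. Then either
\begin{enumerate}
\item $\Sigma$ has a pencil of genus at most $100$, or
\item $d=2$ and the canonical map is of type {\rm(I)} or {\rm(II)}. In particular, $\Sigma$ is a double cover of a K3 or abelian surface. Moreover,
$$8p_g(X)-24\le 2\deg\Sigma\le K_X^2\le 8\chi(X)+9.$$
\end{enumerate}
Conversely, let $X\to Y$ be of type {\rm(I)} or {\rm(II)}. If $Y$ is of general type, has $p_g(Y)\ge100$ and has no pencil of genus at most $100$, then $X\to Y$ is birationally the canonical map of $X$.
\end{Theorem}

The hypothesis on $\Sigma$ holds for all but finitely many values of the parameters in each of the nine families above. The next result needs no such hypothesis, and it allows base points and fixed curves.

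\begin{Theorem}\label{signature}
Let $X$ be a minimal surface of general type with $p_g(X)>0$, and let $\sigma$ be an involution acting trivially on $H^0(K_X)$. If $R$ is the union of the curves fixed pointwise by $\sigma$, then
$$K_X^2-8\chi(X)\le R^2\le 9.$$
In particular, every canonical cover of degree $2$ satisfies $K^2\le 8\chi+9$.
\end{Theorem}

In the examples of \cite{Bin} the factors $X_i$ are elliptic surfaces (Remark \ref{nguyen}). Factors of general type lead to new examples.

\begin{Theorem}\label{examples}
For every integer $p\ge 6$ there is a simply connected canonical cover $X$ of degree $2$ and of type {\rm(I)}, with $K_X$ ample and base point free, such that
$$p_g(X)=p,\qquad K_X^2=8p-24.$$
Every pencil on $X$ or on its canonical image has genus at least $(p-1)/2$.
\end{Theorem}

These surfaces satisfy the conclusion of Theorem \ref{main} but not its hypothesis. We have not been able to remove that hypothesis. We also do not classify the covers with a pencil of genus at most $100$, and we have not tried to optimize the constants.

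The proof of Theorem \ref{main} runs as follows. Theorem \ref{signature} gives $K_Y^2\le 4\chi(Y)+4$. A slope inequality for the pencil then produces an involution of $Y$, whose quotient $S$ turns out to be K3 or abelian. This step parallels the classification of the surfaces of maximal Albanese dimension with $K^2=4\chi$ by Barja, Pardini and Stoppino \cite{BPS} and by Lu and Zuo \cite{LZ2}. Finally, the two ends of the inequalities are so close that $X\to Y$ has almost no branch curve, and this determines the Galois closure of $X\to S$.

\section{Involutions and fibrations}

\subsection{Involutions acting trivially on canonical forms}

The first inequality of Theorem \ref{signature} is a standard use of the equivariant signature formula (compare \cite{CLZ}). The point is the bound on $R^2$.

\begin{proof}[Proof of Theorem \ref{signature}]
The anti-invariant part of $H^2(X,\mathbb{R})$ is of type $(1,1)$ and is orthogonal to an invariant ample class. So it is negative definite; let $b$ be its dimension. By the equivariant signature formula \cite{AS}, the signatures of the invariant and anti-invariant parts differ by $R^2$. Hence the signature of $X$ is
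$$K_X^2-8\chi(X)=R^2-2b\le R^2.$$

Suppose that $R^2\ge 10$. The components of $R$ are disjoint, so by the index theorem at most one of them has positive square. Thus some component $R_0$ has $R_0^2\ge10$, and $R_0$ is nef.

Near a point of $R$ we can write $\sigma(z,w)=(-z,w)$. A form $h\,\frac{dz}{z}\wedge dw$ is anti-invariant only if $h$ is odd in $z$, and then the form is holomorphic. So $H^0(K_X+R)$ has no anti-invariant part. It follows that
\begin{equation}\label{nosep}
|K_X+D| \text{ does not separate $x$ from $\sigma x$, for any $D\le R$ and general $x$.}
\end{equation}

Apply Reider's theorem \cite{Rei} to $|K_X+R_0|$. Through a very general point there is an effective divisor, and hence an irreducible curve $F$, with $R_0F\le2$. We have $F^2\ge0$, so the index theorem gives $R_0F>0$ and $F^2=0$. Thus $F$ is a general fibre of a fibration of $X$. In the same way $(F+\sigma F)^2\le 16/10$, so $F\cdot\sigma F=0$ and $\sigma$ preserves the fibration. The fixed curve $R_0$ is horizontal, so $\sigma F=F$.

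The divisor $R_0-F$ is big, because it has positive square and meets $R_0$ positively. Let $R_0-F=P+N$ be its Zariski decomposition, and put $D=R_0-\lfloor N\rfloor$. Then $D-F=\lceil P\rceil$, so $H^1(K_X+D-F)=0$ by the Kawamata--Viehweg theorem, which needs no normal crossings assumption on a surface \cite{Sa}. Hence $|K_X+D|$ cuts on $F$ the complete series $|K_F+D|_F|$. Moreover
$$0<PF\le DF\le R_0F\le2.$$
By (\ref{nosep}) and Riemann--Roch, the class $x+\sigma x-D|_F$ is effective for general $x\in F$.

Consider the map $F/\sigma\to\operatorname{Pic}^2(F)$ given by $x+\sigma x$. If $DF=2$, it is constant. If $DF=1$, its image lies in a translate of $F$. It is then constant too, since $g(F)\ge2$ and so $F/\sigma$ cannot dominate $F$. Therefore $F/\sigma$ is rational and $X/\sigma$ is ruled. This contradicts $p_g(X/\sigma)=p_g(X)>0$.

For the last assertion, the involution of a canonical cover of degree $2$ is biregular on the minimal surface $X$, and it acts trivially on $H^0(K_X)$ by Theorem \ref{beauville}.
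\end{proof}

\begin{Proposition}\label{severi}
Let $X\dashrightarrow Y$ be a dominant rational map of degree $d\ge2$ between minimal surfaces of general type with $p_g(X)=p_g(Y)>0$. Then
$$\chi(X)\le\chi(Y),\qquad K_Y^2\le 4\chi(Y)+4.$$
If $d\ge3$, then $K_Y^2\le3\chi(Y)$. If $d=2$ and $B\subset Y$ is the reduced curve along which $\C(X)/\C(Y)$ ramifies, then
\begin{equation}\label{branch}
K_YB\le 8\chi(Y)+9-2K_Y^2.
\end{equation}
\end{Proposition}

\begin{proof}
The first inequality follows from $q(X)\ge q(Y)$. For $d\ge3$, use $dK_Y^2\le K_X^2\le 9\chi(X)$.

Let $d=2$, and let $\sigma$ be the involution of $X$. The surface $X/\sigma$ has only nodes. Any $(-2)$-curve on its minimal resolution is contracted in the canonical model of $Y$. So $X$ has a morphism to this canonical model. Write $K_X=H+G$, where $H$ is the pullback of the canonical class and $G\ge0$. Every component of $B$ of positive canonical degree is dominated by a component of $G$. Since $K_X$ and $H$ are nef,
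$$K_X^2\ge K_XH=2K_Y^2+HG\ge 2K_Y^2+K_YB.$$
Theorem \ref{signature} now gives (\ref{branch}). As $K_YB\ge0$, we also get $K_Y^2\le4\chi(Y)+4$.
\end{proof}

\subsection{A slope inequality}

The next proposition combines the method of G. Xiao \cite{X87} with the second multiplication map. This combination is due to X. Lu and K. Zuo \cite{LZ1}; see also \cite{GSZ}. We give a proof because we need to control $\chi$ of the quotient.

\begin{Proposition}\label{slope}
Let $f:V\to C$ be a relatively minimal fibration of genus $g\ge2$ over a curve of genus $b$. Put
$$K_f^2=K_V^2-8(g-1)(b-1),\qquad \chi_f=\chi(V)-(g-1)(b-1).$$
Then either
\begin{equation}\label{slopeineq}
\Big(3+\frac{7}{g-1}\Big)K_f^2\ge13\chi_f,
\end{equation}
or $V$ has an involution $\iota$ with $6\chi(V/\iota)\le\chi(V)+g+5$.
\end{Proposition}

\begin{proof}
The bundles $\E=f_*\omega_{V/C}$ and $\mathcal{G}=f_*\omega_{V/C}^{\otimes2}$ are nef, of degrees $\chi_f$ and $K_f^2+\chi_f$. Denote by $\E_t$ and $\mathcal{G}_t$ the steps of their Harder--Narasimhan filtrations formed by the slopes $\ge t$. Let $\mu$ be the largest slope of $\E$.

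For $0<t\le\mu$, let $r(t)$ be the rank of $\E_t$. Let $m(t)$ be the degree of the moving part of the series which $\E_t$ cuts on a general fibre $F$, and let $s(t)$ be the rank of the image of $\operatorname{Sym}^2\E_t\to\mathcal{G}$. We have $\chi_f=\int_0^\mu r\,dt$. Xiao's inequalities \cite[Lemma 2 and the proof of Theorem 2]{X87} give
$$K_f^2\ge\int_0^\mu 2m\,dt,\qquad K_f^2\ge(2g-2)\mu.$$
Since $\operatorname{Sym}^2\E_t$ maps into $\mathcal{G}_{2t}$, we also have $K_f^2+\chi_f\ge\int_0^\mu 2s\,dt$. Suppose that
\begin{equation}\label{pointwise}
2m+s\ge7r-7
\end{equation}
for every $t$. Then $3K_f^2+\chi_f\ge14\chi_f-14\mu$, and (\ref{slopeineq}) follows.

Now suppose that (\ref{pointwise}) fails for some $t$. Then $r\ge2$, and $\E_t$ maps $F$ with some degree $e$ onto a curve in $\mathbb{P}^{r-1}$. This curve has degree $\delta=m/e\ge r-1$; let $\gamma$ be its geometric genus. Castelnuovo's lemma, applied to a general hyperplane section, gives
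$$s\ge r+\min(\delta,2r-3)\ge 2r-1.$$
If $e=1$, then $m\ge2r-2$ by Clifford's theorem, so $s\ge3r-3$. If $e\ge3$, then $m\ge3r-3$. In both cases (\ref{pointwise}) holds, so $e=2$.

If $\delta\ge2r-2$, then (\ref{pointwise}) holds again. So by Clifford's theorem the series on the normalized image is nonspecial, and $\delta\ge r-1+\gamma$. Hence
$$2m+s\ge\min(6r-5+5\gamma,\ 7r-7+4\gamma),$$
and we conclude that $r>5\gamma$.

The map of degree $2$ on the generic fibre defines an involution $\iota$ of $V$ over $C$. Write $\E=\E^+\oplus\E^-$ for the eigenbundles, so that $\E^+$ has rank $\gamma$. The involution preserves $\E_t$. It acts on $\E_t$ as a scalar, because it fixes pointwise the nondegenerate irreducible image of $F$. Since $r>\gamma$, this scalar is $-1$.

It follows that $g\ge r+\gamma\ge6\gamma$, and that all slopes of $\E^+$ are less than $t$. So
$$5\deg\E^+\le5\gamma t\le rt\le\deg\E^-,$$
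that is, $6\deg\E^+\le\chi_f$. Finally $\chi(V/\iota)=\deg\E^++(\gamma-1)(b-1)$. This gives $6\chi(V/\iota)\le\chi(V)$ if $b\ge1$, and $6\chi(V/\iota)\le\chi(V)+g+5$ if $b=0$.
\end{proof}

\subsection{Two numerical lemmas}

\begin{Lemma}\label{genus}
Let $F$ be a general member of a pencil of genus $g$ on a minimal surface $Y$ of general type. Then
$$K_YF\le2g-2\le K_YF+(K_YF)^2/K_Y^2.$$
\end{Lemma}

\begin{proof}
The first inequality follows by resolving the base points of the pencil. The second follows from adjunction and the index theorem.
\end{proof}

\begin{Lemma}\label{kodaira}
Let $Z$ be a normal projective surface with $p_g(Z)>0$ and minimal model $Z_0$. Let $A$ be a nef $\mathbb{Q}$-Cartier divisor on $Z$. Then $K_ZA\ge0$, and one of the following holds:
\begin{enumerate}
\item[(a)] $Z_0$ is a K3 or abelian surface;
\item[(b)] $\kappa(Z_0)=1$, and a general member $F$ of the elliptic pencil of $Z$ satisfies $\max\big(\frac12,\chi(Z)-2\big)\,AF\le K_ZA$;
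\item[(c)] $Z_0$ is of general type, and $K_{Z_0}^2\,A^2\le(K_ZA)^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On a resolution of $Z$, the canonical class is the sum of the nef pullback $P$ of $K_{Z_0}$ and an effective divisor. So $0\le PA\le K_ZA$. Case (a) is the classification of surfaces with $\kappa=0$ and $p_g>0$, and (c) is the index theorem.

If $\kappa(Z_0)=1$, then $P$ is numerically $cF$ with $c=2b-2+\chi(Z)+\sum(1-1/m_i)>0$. Here $b$ is the genus of the base and the $m_i$ are the multiplicities of the multiple fibres. The integer $2b-2+\chi(Z)$ is nonnegative because $p_g(Z)>0$. Hence $c\ge\frac12$ and $c\ge\chi(Z)-2$.
\end{proof}

\section{Classification}

We now prove Theorem \ref{main}. In Sections \ref{image} and \ref{cover}, $X$ is a canonical cover and $Y$ is the minimal model of its canonical image. We write $p=p_g(Y)$ and $\chi=\chi(Y)$. We assume that $Y$ has a pencil of genus $g\le p/25$, but no pencil of genus at most $100$. Thus $g\ge101$ and $p\ge2525$. By Castelnuovo's inequality and Proposition \ref{severi},
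\begin{equation}\label{range}
3p-7\le K_Y^2\le4\chi+4.
\end{equation}
In particular $K_Y^2>7000$ and $\chi\ge(75g-11)/4>18g$.

\subsection{The canonical image}\label{image}

Let $f:V\to C$ be the relatively minimal model of the pencil, and let $b$ be the genus of $C$. Since $K_V^2\le K_Y^2$, we have
$$K_f^2\le4\chi_f+4-4(g-1)(b-1).$$
Suppose that (\ref{slopeineq}) holds, so that $3.07\,K_f^2\ge13\chi_f$. If $b\ge2$, then $K_f^2<4\chi_f$, which is impossible because $\chi_f\ge0$. If $b\le1$, then $K_f^2\le4\chi_f+4g$, so $0.72\,\chi_f\le12.28\,g$. This gives $\chi\le\chi_f<18g$, again a contradiction.

By Proposition \ref{slope}, the minimal surface $Y$ therefore has an involution $\iota$ whose quotient $\rho:Y\to S=Y/\iota$ satisfies
\begin{equation}\label{smallchi}
6\chi(S)\le\chi+g+5\le1.04\,p+6.
\end{equation}
We have $p_g(S)>0$, since otherwise the canonical map of $Y$ would factor through $S$.

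Let $A$ be the nef $\mathbb{Q}$-divisor on the nodal surface $S$ with $\rho^*A=K_Y$. A pencil on $S$ with general member $F$ induces a pencil on $Y$ whose general member has canonical degree at most $2AF$. By Lemma \ref{genus} and our assumption,
\begin{equation}\label{nopencil}
AF>82\quad\text{for every pencil on }S.
\end{equation}

Let $\Delta$ be the fixed curve of $\iota$, and let $k$ be the number of its isolated fixed points. The holomorphic Lefschetz formula reads $2\chi(S)-\chi=(k-K_Y\Delta)/4$. Since $K_Y=\rho^*K_S+\Delta$, we obtain
\begin{equation}\label{lefschetz}
2K_SA=K_Y^2-4\chi+8\chi(S)-k.
\end{equation}
By (\ref{range}) it follows that $K_SA\le4\chi(S)+2$.

We apply Lemma \ref{kodaira} to $S$ and $A$. In case (b) we get $AF\le20$, contradicting (\ref{nopencil}). In case (c), let $S_0$ be the minimal model of $S$. Since $A^2=K_Y^2/2$, we get
$$K_{S_0}^2\,K_Y^2\le8\big(2\chi(S)+1\big)^2.$$
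If $\chi(S)\le3$, then $K_Y^2\le392$, which is false. If $\chi(S)\ge4$, then Noether's inequality $K_{S_0}^2\ge2\chi(S)-6$ and (\ref{smallchi}) give
$$3p-7\le K_Y^2\le\frac{4(2\chi(S)+1)^2}{\chi(S)-3}\le16\chi(S)+260\le2.78\,p+276.$$
This contradicts $p\ge2525$.

So $S$ is birational to a K3 or abelian surface. Now $\chi(S)\le2$, and (\ref{lefschetz}) gives
\begin{equation}\label{nearseveri}
0\le2K_SA\le K_Y^2-4\chi+16.
\end{equation}
In particular $K_Y^2\ge4\chi-16>3\chi$. By Proposition \ref{severi}, $d=2$.

\subsection{The quadruple cover}\label{cover}

Write $\C(X)=\C(Y)(\sqrt u)$, and let $v=u\cdot\iota^*u\in\C(S)$ be the norm of $u$. By elementary Galois theory there are three possibilities for the quartic extension $\C(X)/\C(S)$. It is Galois with group $\mathbb{Z}_2^2$ if $v$ is a square in $\C(S)$. It is cyclic if $\C(S)(\sqrt v)=\C(Y)$. Otherwise its Galois closure is dihedral of order $8$.

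Suppose first that $v$ is a square, and let $X_1$, $X_2$ be the two intermediate double covers other than $Y$. The decomposition of $H^0(K_X)$ into characters gives
\begin{equation}\label{pgI}
p_g(X)-p_g(Y)=\big(p_g(X_1)-1\big)+\big(p_g(X_2)-1\big).
\end{equation}
The left side is zero and both summands are nonnegative. So $X\to Y$ is of type (I).

Now suppose that $v$ is not a square. Let $\nu:T\to S$ be the normalization of $S$ in $\C(S)(\sqrt v)$, with involution $\tau$ and branch curve $B_T$. Since $\operatorname{div}(v)=\rho_*\operatorname{div}(u)$, we have $B_T\le\rho_*B$, where $B$ is as in Proposition \ref{severi}. By (\ref{branch}) and (\ref{nearseveri}),
\begin{align*}
K_T\cdot\nu^*A&=2K_SA+B_TA\le2K_SA+K_YB\\
&\le(K_Y^2-4\chi+16)+(8\chi+9-2K_Y^2)=4\chi+25-K_Y^2\le41.
\end{align*}
We apply Lemma \ref{kodaira} to $T$ and $\nu^*A$. Case (c) is impossible because $(\nu^*A)^2=K_Y^2>41^2$. In case (b) the elliptic pencil of $T$ satisfies $\nu^*A\cdot F\le82$. It is preserved by $\tau$, so it descends to a pencil on $S$ which contradicts (\ref{nopencil}). Hence $T$ is birational to a K3 or abelian surface, and we replace $T$ by its minimal model. The involution $\tau$ is symplectic because $p_g(S)=1$.

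In particular $\C(T)\ne\C(Y)$, so the Galois closure $\widehat X$ of $X\to S$ is dihedral. We use the classical bigonal construction. Put
$$t_1=\big(\sqrt u+\sqrt{\iota^*u}\big)^2,\qquad t_2=\big(\sqrt u-\sqrt{\iota^*u}\big)^2.$$
These functions lie in $\C(T)$ and are exchanged by $\tau$, and $2\sqrt u=\sqrt{t_1}+\sqrt{t_2}$. Let $X_i$ be the double cover of $T$ defined by $\sqrt{t_i}$. Then $\widehat X$ is birational to $X_1\times_TX_2$.

The surfaces $X$ and $X_1$ are quotients of $\widehat X$ by noncentral involutions. Dividing further by the centre gives $Y$ and $T$. A noncentral involution has a one-dimensional fixed space in the irreducible representation of dimension $2$, and the centre acts trivially in all the other irreducible representations. Therefore
\begin{equation}\label{pgII}
p_g(X)-p_g(Y)=p_g(X_1)-p_g(T),
\end{equation}
both sides being the multiplicity of that representation in $H^0(K_{\widehat X})$. So $p_g(X_1)=1$.

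It remains to see that $T$ is not abelian. If it were, then $\chi(X_1)\le0$, so $\kappa(X_1)\le1$. If $\kappa(X_1)=0$, then $X_1\to T$ is birationally \'etale. If $\kappa(X_1)=1$, the elliptic fibres of $X_1$ map to translates of an elliptic curve $E\subset T$, and the branch curve of $X_1\to T$ consists of translates of $E$. The linear part of $\tau$ is $\pm1$, so the same holds for $X_2$ with the same $E$. In either case $\widehat X$ would not be of general type, although it dominates $X$. Thus $T$ is a K3 surface and $X\to Y$ is of type (II).

\subsection{The converse and the invariants}\label{converse}

Let $X\to Y$ be of type (I) or (II), with $X$ and $Y$ minimal of general type. Assume that $p=p_g(Y)\ge100$ and that $Y$ has no pencil of genus at most $100$. By (\ref{pgI}) or (\ref{pgII}), $p_g(X)=p_g(Y)$. So the canonical map of $X$ factors through that of $Y$, and $K_Y^2\le4p+8$ by Proposition \ref{severi}.

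Since $p_g(S)=1$, the canonical forms which are anti-invariant for $Y\to S$ define a map $\psi:Y\dashrightarrow\mathbb{P}^{p-2}$. It factors through $S$. We claim that $\psi$ has degree $2$ onto a surface.

If not, the image of $\psi$ is a curve, or a surface of degree at most $K_Y^2/4\le p+2$. For $n\ge10$, a nondegenerate surface in $\mathbb{P}^n$ of degree less than $\frac43(n-2)$ is ruled by lines \cite{Re,X86}, and this applies with $n=p-2$. Pull back the points of the curve or the lines of the ruling. We obtain a pencil on $Y$ such that some canonical divisor contains $\lfloor(p-2)/2\rfloor$ general members $F$. Then
$$K_YF\le\frac{2(4p+8)}{p-3}<9,$$
and Lemma \ref{genus} gives a contradiction. This proves the claim.

The ratio of an anti-invariant and an invariant form separates the two sheets of $Y\to S$. So the canonical map of $Y$ is birational, which proves the converse in Theorem \ref{main}.

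The image of $\psi$ is birational to $S$ and so is not ruled. A nondegenerate surface in $\mathbb{P}^n$ which is not ruled has degree at least $2n-2$ \cite{Be}. Since this image is a projection of $\Sigma$ of degree $2$, we get $\deg\Sigma\ge2(2p-6)$. Together with Theorem \ref{signature}, this gives
$$8p-24\le2\deg\Sigma\le K_X^2\le8\chi(X)+9.$$
This applies to the surfaces of Sections \ref{image} and \ref{cover}, and completes the proof of Theorem \ref{main}. \qed

\begin{Remark}\label{nguyen}
The surfaces of \cite{Bin} are of type (I). In the notation used there, $S$ is the K3 double cover belonging to the character $\chi_{110}$. The surfaces $X_1$ and $X_2$ are the elliptic surfaces belonging to $\langle\chi_{110},\chi_{001}\rangle$ and $\langle\chi_{110},\chi_{101}\rangle$. The two rulings give pencils of genus $2m+1$ and $2n+1$ on $\Sigma$, while $p_g\ge2mn+2$. So the hypothesis of Theorem \ref{main} holds as soon as $\max(m,n)\ge32$. The first two families of \cite{Bin} attain the lower bound $K^2=8p_g-24$.
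\end{Remark}

\section{Construction}

We prove Theorem \ref{examples}. The factors will be surfaces with $p_g=K^2=1$ which are double covers of a K3 surface with nine nodes. Such covers go back to Kunev and Todorov; see \cite{To,Mo2}. We need one K3 surface which carries two of them with the same nodes. Put $n=p-3\ge3$ and $m=4n-2\ge10$.

\subsection{The K3 surface}

Consider the rational quadratic space with basis $B_1,B_2,E_1,\dots,E_9$ and
$$B_1^2=B_2^2=2,\qquad B_1B_2=m,\qquad B_iE_j=0,\qquad E_jE_k=-2\delta_{jk}.$$
Let $\Lambda$ be the lattice spanned by the $E_j$ and by $L_i=\frac12(B_i+\sum_jE_j)$ for $i=1,2$. We have $L_i^2=-4$, $L_iE_j=-1$ and $L_1L_2=n-5$. So $\Lambda$ is even of signature $(1,10)$. Every such lattice is the Picard lattice of a projective K3 surface $\widetilde S$ \cite[Remark 2.11]{Mo1}.

The elements of $\Lambda$ are the classes
$$D=\tfrac12(aB_1+bB_2)+\tfrac12\sum c_jE_j,\qquad a,b,c_j\in\mathbb{Z},\quad c_j\equiv a+b\pmod2.$$
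Put $H=\frac12(B_1+B_2)\in\Lambda$ and $Q(a,b)=a^2+mab+b^2$. Then
\begin{equation}\label{lattice}
2D^2=Q(a,b)-\sum c_j^2,\qquad HD=n(a+b),\qquad H^2=2n.
\end{equation}

We claim that $Q$ takes no value in $[-4,0]$ on $\mathbb{Z}^2\setminus\{0\}$. Otherwise take integers $a\ge b>0$ with $a^2-mab+b^2=-k$ and $0\le k\le4$, and with $a+b$ minimal. The positive integer $mb-a=(b^2+k)/a$ satisfies the same equation as $a$, so $a\le mb/2$. Then $a^2-mab+b^2\le(2-m)b^2\le-8$, a contradiction.

By (\ref{lattice}), a class with $D^2\ge-2$ therefore has $(a,b)=(0,0)$ or $Q(a,b)>0$. In particular, the only roots orthogonal to $H$ are the $\pm E_j$. After a change of sign and reflections, we may assume that $H$ is nef and that the $E_j$ are effective. The $E_j$ are then disjoint $(-2)$-curves, and they are the only curves orthogonal to $H$. Let $S$ be the surface obtained by contracting them.

For any other irreducible curve $D$, the class $aB_1+bB_2$ lies in the positive cone, so $B_iD>0$. Hence $B_1$, $B_2$ and $H$ are ample on $S$. If $D$ is elliptic, then $Q(a,b)=\sum c_j^2\ge4$, because the nine $c_j$ have the same parity and are not all zero. The index theorem then gives $(B_iD)^2\ge Q(a,b)\ge4$. Also $HD\ge n\ge3$.

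We use the results of Saint-Donat \cite{SD} on a nef and big divisor $M$ on a K3 surface. The system $|M|$ is base point free if there is no elliptic curve with $MD=1$. It is also birational if, in addition, $M$ is primitive, $M^2\ge4$ and there is no elliptic curve with $MD=2$. So $|B_1|$, $|B_2|$ and $|H|$ are base point free, and $|H|$ is birational.

\subsection{The surface and its invariants}

Choose smooth curves $\Gamma_i\in|B_i|$ which meet transversally and avoid the $E_j$. The relation $2L_i\equiv\Gamma_i+\sum E_j$ defines a smooth double cover $X_i\to S$ branched on $\Gamma_i$ and the nine nodes. Its canonical class is numerically the pullback of $\frac12B_i$, so it is ample and $K_{X_i}^2=1$.

The divisor $L_i-\frac12\sum E_j$ is nef and big, so Kawamata--Viehweg vanishing gives $h^0(L_i)=2+\frac12L_i^2=0$. Thus $p_g(X_i)=1$. Minimal surfaces with $p_g=K^2=1$ are simply connected \cite{Ca}.

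Let $X$ be the normalization of $X_1\times_SX_2$. Over a node of $S$, both $X_1$ and $X_2$ are the local cover $\C^2\to\C^2/\pm1$, so $X\to X_1$ is \'etale there. Hence $X\to X_1$ is a double cover branched exactly on the pullback of $\Gamma_2$, which is smooth and ample. Such a cover is smooth and has the same fundamental group as its base \cite[Corollary 2.7]{No}. So $X$ is simply connected.

The third intermediate surface $Y$ is the double cover of $S$ defined by $2H\equiv\Gamma_1+\Gamma_2$. It has only nodes, and $X\to Y$ is \'etale away from them. So $K_Y$ and $K_X$ are the pullbacks of $H$. Thus $K_X$ is ample and base point free, and
$$K_X^2=4H^2=8n=8p-24,\qquad p_g(X)=p_g(Y)=1+h^0(H)=n+3=p.$$

\subsection{The canonical map and the pencils}

We have $H^0(K_Y)=H^0(K_S)\oplus H^0(K_S+H)$. The second summand maps $S$ birationally onto its image, and the first one separates the two sheets of $Y\to S$. So the canonical map of $Y$ is birational, and $X$ is a canonical cover of degree $2$ and of type (I).

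Let $F$ be a general member of a pencil of genus $g$ on $X$ or on $Y$. By (\ref{lattice}) and the projection formula, its canonical degree is a positive multiple of $n$. Lemma \ref{genus} gives $2g-2\ge n$, that is, $g\ge(p-1)/2$. This proves Theorem \ref{examples}. \qed

\end{document}
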